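# Exact effective action, including its phase, for a Fermi sea with non-commuting scattering at an impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the imaginary-time effective action of free fermions coupled to a time-dependent local impurity, starting from the microscopic Hamiltonian. The dispersion, the number of channels and the coupling strength are general, and the scattering matrices at different times need not commute. We prove that, once the frozen free energy is removed, the fermion determinant converges with error $O(1/\beta)$ to a Berry flux factor times a Toeplitz determinant of the Fermi-level scattering matrix $S$. The Berry curvature is not closed, and the phase of the determinant is in general not the holonomy of any connection. For Dirac fermions with arbitrary forward and backward scattering the continuum limit is $\det[e^{-T(\ln S)}T(S)]$, where $T$ denotes a Toeplitz operator.

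---

A localized degree of freedom in a metal, such as a barrier, a classical spin or a heavy particle, acquires an action that is nonlocal in time when the fermions are integrated out. Fuentes, Lopez and Fradkin [1] computed this action to all orders in the couplings for a Dirac fermion on a half line. That system has one channel, and the nonlocal part of its action is quadratic in the logarithm of the reflection amplitude. The same form appears whenever the scattering matrices at different times commute [2]. An impurity that both transmits and reflects is generally not of this kind. For non-commuting scattering, real-time response functions have been reduced to matrix Riemann–Hilbert problems and block determinants [3,4]. These treatments use a linear spectrum or the frozen scattering matrix at the Fermi level. They therefore omit the band structure deep in the sea, which contributes to the phase of the Euclidean determinant. For finite systems with a gap, Braverman proved that this phase tends to the Berry phase [5]. For a classical spin in a gapless sea, a Berry contact term has been fixed by a quantization argument [6].

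Our main result, Eqs. (16) and (17) below, is the full complex action for a general microscopic Hamiltonian, with a proof and an error bound. Its modulus is given by the Szegő–Widom constant [7], as the frozen-scattering approach suggests. To our knowledge the microscopic derivation and the formula for the phase are new. They show that Braverman's theorem fails without a gap, and they give its replacement. The idea of comparing an operator with an ordered exponential whose determinant is known comes from operator proofs of the Szegő–Widom theorem [8]. Related expansions for slowly varying Toeplitz-like matrices appear in Ref. [9].

We work at inverse temperature $\beta$ and put $h=2\pi/\beta$ and $s=h\tau$. The Matsubara frequencies are $\omega_n=hn$, with $n\in\mathbb Z+\frac12$. The one-particle Hamiltonian and the local Green's function are

$$
H(\tau)=H_0+JV(s)J^*,\qquad G(\omega)=J^*(H_0+i\omega)^{-1}J. \tag{1}
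$$

Here $H_0$ is self-adjoint, with the Fermi level at zero. The bounded map $J$ embeds the Hilbert space $\mathcal K$ on which the impurity acts, and $V(s)$ is a smooth $2\pi$-periodic family of bounded operators on $\mathcal K$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Subscripts $\pm$ denote values at $\omega=\pm0$, and integrals over $\omega$ omit that point. We make two assumptions.

**(A)** On each closed half line, $G$ is a $C^2$ function with Hilbert–Schmidt values and vanishes at infinity. For some $\delta>0$,
$$\|\partial_\omega G\|_2+\|\partial_\omega^2G\|_2\le C(1+|\omega|)^{-1-\delta}.$$
The local density of states $\rho=\frac{i}{2\pi}(G_+-G_-)\ge0$ is trace class.

**(B)** There is a smooth family of loops $V_\lambda(s)$, $0\le\lambda\le1$, with $V_0=0$ and $V_1=V$, such that $a=1+V_\lambda(s)G(\omega)$ is invertible for all $\lambda,s,\omega$, including $\omega=\pm0$.

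Condition (A) holds for a finite impurity in a finite-range periodic lattice of any dimension, provided the Fermi level avoids the critical values and crossings of the bands. The local density of states is then smooth near that level. It also holds for $H_0=-\nabla^2-\mu$ with $\mu>0$ in dimension $d\le3$, where $\mathcal K$ is $L^2$ of a ball. In this case the resolvent kernel is square integrable on the ball and continues analytically through the positive axis. Plancherel's theorem gives $\|\partial_\omega^jG\|_2=O(|\omega|^{d/4-1-j})$.

Condition (B) allows non-Hermitian couplings, like the complexified ones of Ref. [1]. For Hermitian $V_\lambda$ it can fail only through a bound state at the Fermi level. Indeed, $a$ is then invertible for $\omega\neq0$, while $a_\pm u=0$ forces $\rho u=0$. In that case $\|(H_0+i\omega)^{-1}Ju\|^2=-\mathrm{Im}\langle u,Gu\rangle/\omega$ stays bounded as $\omega\to0$, and the limiting vector is such a bound state. Real bounded potentials of compact support have no positive eigenvalues [10]. For them, (B) holds at any strength with $V_\lambda=\lambda V$.

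The frozen scattering matrix at the Fermi level is

$$
S_\lambda(s)=1-2\pi i\,\kappa\,a_-^{-1}V_\lambda\,\kappa,\qquad \kappa=\rho^{1/2}. \tag{2}
$$

It is unitary when $V_\lambda$ is Hermitian. For a system with finitely many orbitals we define

$$
e^{-S_{\rm eff}}=\frac{\mathrm{Tr}\,\mathcal T e^{-\int_0^\beta\hat H(\tau)d\tau}}{\mathrm{Tr}\,e^{-\beta\hat H_0}},\qquad
\mathcal Z_\beta=\exp\Big(-S_{\rm eff}+\int_0^\beta\Omega_\beta\big(V(h\tau)\big)\,d\tau\Big). \tag{3}
$$

The hats denote second quantization, and $\Omega_\beta(V)$ is the shift of the grand potential produced by a static $V$.

We first turn $\mathcal Z_\beta$ into a Fredholm determinant that survives the thermodynamic and continuum limits. A dot will denote $\partial_\lambda$ and a prime $\partial_s$. To a symbol $b(s,\omega)=\sum_m b_m(\omega)e^{ims}$ we associate the operator $\mathrm{Op}(b)$ on antiperiodic $\mathcal K$-valued functions that sends $e^{ins}u$ to $b(s,\omega_n)e^{ins}u$. Traces over $\mathcal K$ are written tr, and traces over this function space Tr.

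Put $A_\lambda=\mathrm{Op}(a)$. Gaussian integration gives $e^{-S_{\rm eff}}=\det_2A_1$ times the exponential of the Hartree term, where $\det_2$ is the regularized determinant [11]. The Hartree term is linear in $V$ and cancels in Eq. (3). Hence

$$
\mathcal Z_\beta={\det}_2A_1\;\exp\Big(-\sum_n\oint\frac{ds}{2\pi}\ln{\det}_2\,a(s,\omega_n)\Big)\Big|_{\lambda=1}, \tag{4}
$$

with the logarithm continued from $\lambda=0$.

The failure of Op to be multiplicative is measured by $R(b,c)=\mathrm{Op}(bc)-\mathrm{Op}(b)\mathrm{Op}(c)$. Explicitly,

$$
R(b,c)\,e^{ins}u=\sum_{l,m}e^{i(n+l+m)s}\,\big[b_l(\omega_n)-b_l(\omega_{n+m})\big]\,c_m(\omega_n)\,u. \tag{5}
$$

For fixed $l$ and $m$ this is a shift times an operator diagonal in $n$. With $\mathrm{var}\,b_l=\sum_n\|b_l(\omega_{n+1})-b_l(\omega_n)\|_2$, it follows that

$$
\|R(b,c)\|_1\le\sum_{l}\sum_{m\ne0}|m|\;\mathrm{var}\,b_l\;\sup_n\|c_m(\omega_n)\|_2 . \tag{6}
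$$

Let $x=\dot a\,a^{-1}$ and $X=\mathrm{Op}(x)$, and let $B_\lambda$ solve $\dot B=-BX$ with $B_0=1$. The derivative of $BA$ is $B\,R(x,a)$, so

$$
B_1A_1=1+K,\qquad K=\int_0^1B_\lambda\,R(x,a)\,d\lambda . \tag{7}
$$

By Eq. (6), $K$ is trace class. It depends continuously on $G$ in the norm $\sup_n\|G(\omega_n)\|_2+\mathrm{var}\,G$.

Now set $G(\omega_n)=0$ for $|n|>\Lambda$. Then $A-1$ and $X$ have finite rank, and
$$\det B_1=\exp\Big(-\int\mathrm{Tr}X\,d\lambda\Big)=\exp\Big(-\sum_n\oint\frac{ds}{2\pi}\ln\det a\Big).$$
Since $\mathrm{Tr}(A-1)=\sum_n\oint\frac{ds}{2\pi}\mathrm{tr}(a-1)$, the product $\det B_1\det A_1$ equals the right side of Eq. (4). Letting $\Lambda\to\infty$, we obtain at every temperature

$$
\mathcal Z_\beta=\det(1+K). \tag{8}
$$

In the models above, the Green's functions of growing boxes converge in the norm just introduced. (In the continuum we also use a growing momentum cutoff.) This is because they converge at each $\omega_n$ and obey the decay bounds of (A) uniformly for $|\omega|\geq1$. We take this limit first, so Eq. (8) gives $\mathcal Z_\beta$ for the infinite system.

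We next expand in $h$. Call a symbol regular if, up to a multiple of the identity, it and all its $s$-derivatives are bounded in $\|\cdot\|_2$ and obey the derivative bounds of (A). The symbols $a$, $a^{-1}$ and $x$ are regular, uniformly in $\lambda$. Their Fourier coefficients decay faster than any power, so powers of $l$ and $m$ are harmless in the sums below.

Let $D=-i\partial_s$, let $P$ project on $n>0$, and let $Q=1-P$. A superscript $0$ means that $G(\omega)$ is replaced by $G_\pm$ for $\pm\omega>0$. Thus $\mathrm{Op}(b^0)=b_+P+b_-Q$ does not depend on $h$. We write $O_1(h^j)$ for an operator whose trace norm is $O(h^j)$.

Take regular $b,c$ and put $R^0=R(b^0,c^0)$. For given $m$ there are $|m|$ values of $n$ for which $n$ and $n+m$ have opposite signs, all with $|n|<|m|$. Only these contribute to $R^0$, so $|D|R^0$ is trace class. For these $n$, the terms of Eq. (5) for $R$ and $R^0$ differ by $O(h)$. For all other $n$, the bracket in Eq. (5) equals $-hm\,\partial_\omega b_l(\omega_n)$ up to an error $O(h^2(1+|\omega_n|)^{-1-\delta})$, whose sum over $n$ is $O(h)$. Therefore $R^1=R-R^0$ satisfies

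$$
R^1=ih\,\mathrm{Op}(\partial_\omega b\;c')+O_1(h),\qquad \|R^1\|=O(h),\qquad\|R^1\|_1=O(1). \tag{9}
$$

If $e$ is regular and $f=\partial_\omega b\,c'$, then
$$\mathrm{Tr}\,\mathrm{Op}(e)\mathrm{Op}(f)=\sum_{m,n}\mathrm{tr}\,e_{-m}(\omega_{n+m})f_m(\omega_n).$$
Both factors have bounded variation in $\omega$. Replacing $\omega_{n+m}$ by $\omega_n$, and then the sum over $n$ by $h^{-1}\int d\omega$, therefore costs $O(1)$. This gives

$$
\mathrm{Tr}\,\mathrm{Op}(e)R^1=-\frac1{2\pi i}\oint ds\int d\omega\;\mathrm{tr}\,(e\,\partial_\omega b\;c')+O(h). \tag{10}
$$

We need two approximations to $B$. Both $B$ and $B^{-1}$ are bounded uniformly in $h$, because $X$ is. Differentiation gives

$$
\partial_\lambda\big[\mathrm{Op}(a^{-1})B^{-1}\big]=-R(a^{-1},x)B^{-1},\qquad
\partial_\lambda\big[B(B^0)^{-1}\big]=-B(X-X^0)(B^0)^{-1}. \tag{11}
$$

The first equation shows that $B=\mathrm{Op}(a^{-1})+O_1(1)$. In the second, $\|(X-X^0)|D|^{-1}\|=O(h)$. Moreover $X^0$, and hence $(B^0)^{\pm1}$, is bounded on the domain of $D$. Since $|D|R^0$ is trace class, we get $(B-B^0)R^0=O_1(h)$.

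Inserting $R(x,a)=R^0+R^1$ into Eq. (7) now yields $K=K^0+K^1+O_1(h)$. Here $1+K^0=B_1^0A_1^0$ and $K^1=\int BR^1d\lambda$. As $\|K^1\|=O(h)$,

$$
1+K=(1+K^1)\big(1+K^0+O_1(h)\big). \tag{12}
$$

The logarithm of $\det(1+K^1)$ is $\mathrm{Tr}K^1+O(\|K^1\|\,\|K^1\|_1)=\mathrm{Tr}K^1+O(h)$. In this trace we may replace $B$ by $\mathrm{Op}(a^{-1})$ at a cost $O(h)$, and then use Eq. (10). Fredholm determinants are locally Lipschitz in the trace norm [11]. With $w=a'a^{-1}$ and $\iint=\int_0^1d\lambda\oint ds$, we conclude that

$$
\mathcal Z_\beta=\det(B_1^0A_1^0)\,\exp\Big(-\frac1{2\pi i}\iint\!\int d\omega\;\mathrm{tr}(\partial_\omega x\;w)\Big)+O(h). \tag{13}
$$

No invertibility of $A$ or $A^0$ has been assumed.

It remains to evaluate the first factor, which involves only the Fermi level. Put
$$\tilde S=a_-^{-1}a_+=1-2\pi i\,a_-^{-1}V_\lambda\rho,\qquad \tilde y=\dot{\tilde S}\tilde S^{-1}=a_-^{-1}(x_+-x_-)a_- .$$
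Then $A^0=a_-(\tilde SP+Q)$, and $C=B^0a_-$ solves $\dot C=-C\,\tilde y\,a_-^{-1}Pa_-$.

Let $T(f)=PfP$ be the Toeplitz operator on the range of $P$, and let $\tilde W$ solve $\dot{\tilde W}=T(\tilde y)\tilde W$ with $\tilde W_0=1$. The operator $\tilde C=\tilde W^{-1}\oplus1$ solves $\dot{\tilde C}=-\tilde C\,P\tilde yP$. The generators of $C$ and $\tilde C$ differ by the trace class operator $\tilde y a_-^{-1}[P,a_-]+Q\tilde yP$. Its second term is traceless, and a sum over Fourier modes gives
$$\mathrm{Tr}\,f[P,g]=\frac1{2\pi i}\oint\mathrm{tr}(fg')\,ds.$$
Liouville's formula then evaluates $\det(C\tilde C^{-1})$. The remaining factor $\tilde C(\tilde SP+Q)$ is block triangular, so

$$
\det(B_1^0A_1^0)=\det\big(\tilde W_1^{-1}T(\tilde S_1)\big)\exp\Big(-\frac1{2\pi i}\iint\mathrm{tr}\,(x_+-x_-)w_-\Big). \tag{14}
$$

The tildes can be dropped. Define $y=\dot SS^{-1}$ and $\dot W=T(y)W$ with $W_0=1$. With $t=-2\pi i\,a_-^{-1}V_\lambda\kappa$ we have $\tilde S=1+t\kappa$ and $S=1+\kappa t$. Hence $\kappa\tilde S=S\kappa$, $\kappa\tilde y=y\kappa$ and $\kappa\tilde W=W\kappa$. Differentiation in $\lambda$ shows that
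$$\tilde W_1^{-1}T(\tilde S_1)=1+L\kappa,\qquad W_1^{-1}T(S_1)=1+\kappa L,\qquad L=\int_0^1\tilde W^{-1}P\tilde y\,Q\,tP\,d\lambda .$$
Since $L$ is trace class, these two operators have the same determinant and kernels of the same dimension. Likewise $d\tilde S\,\tilde S^{-1}=(dt\,S^{-1})\kappa$ and $dS\,S^{-1}=\kappa(dt\,S^{-1})$, so traces of products of these forms agree.

We now collect the exponents in Eqs. (13) and (14). On the space of impurity potentials introduce the one-form $\xi=da\,a^{-1}=dV\,\Gamma$, where $\Gamma=G(1+VG)^{-1}$ is the frozen Green's function. Its components along $\lambda$ and $s$ are $x$ and $w$. Define the two-form

$$
F=\frac1{4\pi}\Big[\int d\omega\;\mathrm{tr}(\partial_\omega\xi\wedge\xi)+\mathrm{tr}(\xi_+\wedge\xi_-)\Big]. \tag{15}
$$

An integration by parts in $\omega$ gives
$$\int d\omega\,\mathrm{tr}(\partial_\omega x\,w)+\mathrm{tr}\,(x_+-x_-)w_-=2\pi F(\partial_\lambda,\partial_s)-\tfrac12\mathrm{tr}\,(x_+-x_-)(w_+-w_-).$$
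Because $\xi_+-\xi_-=a_-\,d\tilde S\,\tilde S^{-1}a_-^{-1}$, the last trace equals $\mathrm{tr}(\dot SS^{-1}S'S^{-1})$. We have therefore proved that, under (A) and (B), as $\beta\to\infty$,

$$
\boxed{\;\mathcal Z_\beta=\exp\Big(i\iint F(\partial_\lambda,\partial_s)\Big)\,\Theta[S]+O(1/\beta),\;} \tag{16}
$$

$$
\Theta[S]=\det\big(W_1^{-1}T(S_1)\big)\,\exp\Big(\frac1{4\pi i}\iint\mathrm{tr}\,\dot SS^{-1}S'S^{-1}\Big). \tag{17}
$$

When $T(S_1)$ is invertible, the effective action is thus, modulo $2\pi i$,
$$S_{\rm eff}=\int_0^\beta\Omega_\beta\,d\tau-i\iint F-\ln\Theta[S]+O(1/\beta).$$
The functional $\Theta$ depends only on the scattering matrix at the Fermi level. Its determinant factor is of the type familiar from the central extension of loop groups [12]. The product in Eq. (16) does not depend on the family $V_\lambda$, since $\mathcal Z_\beta$ does not.

If instead $k=\dim\ker T(S_1)>0$, then $\Theta=0$. The second factor in Eq. (12) then has $k$ singular values of size $O(h)$, and the product of the others is bounded. Hence

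$$
\mathcal Z_\beta=O(\beta^{-k}). \tag{18}
$$

An example below shows that this power is attained.

As a first check we recover the one-channel action. Wherever $T(S)$ is invertible,

$$
\partial_\lambda\ln\det\big(W^{-1}T(S)\big)=\mathrm{Tr}\big[T(S)^{-1}Py\,QSP\big]. \tag{19}
$$

For finitely many channels, factorize $S=S_<S_>$, where $S_>^{\pm1}$ contain only non-negative Fourier modes and $S_<^{\pm1}$ only non-positive ones. Then $QSP\,T(S)^{-1}=-[P,S_<]S_<^{-1}$, and

$$
\partial_\lambda\ln\Theta=\frac1{2\pi i}\oint ds\;\mathrm{tr}\;\dot SS^{-1}\Big(\tfrac12S'S^{-1}-S_<'S_<^{-1}\Big). \tag{20}
$$

The nonlocal term is of the kind known from the variation of Widom's constant [7,13]. For one channel, $S=e^U$, Eq. (20) integrates to $\ln\Theta=\frac14\sum_m|m|U_mU_{-m}$. Equivalently,
$$-\ln\Theta=-\frac1{8\pi}\int d\tau\,d\sigma\;U(\tau)\mathsf K(\tau-\sigma)U(\sigma),$$
where $\mathsf K$ has Fourier transform $|\omega|$. This is the nonlocal term of Ref. [1]. The role of the cutoff-dependent local term of that paper is played here by $\Omega_\beta$.

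From now on let $V_\lambda$ be Hermitian. Then $W$ is unitary and the exponential in Eq. (17) is a phase. The form $F$ is real, because $\Gamma(\omega)^*=\Gamma(-\omega)$. The limit $\mathcal Z$ of $\mathcal Z_\beta$ therefore satisfies $|\mathcal Z|^2=\det T(S^{-1})T(S)$, which is Widom's constant.

The form $F$ is the Berry curvature of the Fermi sea. To see this for $\dim\mathcal K<\infty$, note that
$$F(u,v)=\frac1{2\pi}\int\mathrm{tr}(u\,d\Gamma\,v\,\Gamma)$$
is a Stieltjes integral over all $\omega$, with $\Gamma$ given its midpoint value at the jump. Convolve the last factor with a narrow Gaussian and apply Parseval's identity. This gives
$$F(u,v)=\lim_{\epsilon\to0}\;i\int_0^\infty\tau\,e^{-\epsilon\tau^2}\,[C_{uv}(\tau)-C_{vu}(\tau)]\,d\tau,$$
where $C_{uv}$ is the connected ground-state correlator of the perturbations $u$ and $v$. This is the Kubo formula for the Berry curvature.

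Unlike the curvature of a gapped system, $F$ need not be closed. From $d\xi=\xi\wedge\xi$ we find $d\,\mathrm{tr}(\partial_\omega\xi\wedge\xi)=\frac13\partial_\omega\mathrm{tr}\,\xi^3$. Therefore

$$
dF=\frac1{4\pi}\mathrm{tr}\Big[\tfrac13\xi_-^3-\tfrac13\xi_+^3+\xi_+^2\xi_--\xi_+\xi_-^2\Big]
=-\frac1{12\pi}\,\mathrm{tr}\,(dS\,S^{-1})^3 . \tag{21}
$$

The algebra is that of the Polyakov–Wiegmann identity [14]. The same three-form has been identified as the higher Berry curvature of conformal boundary conditions [15]. Here it is the exterior derivative of the ordinary Berry curvature of a microscopic system.

Equation (21) rules out a description of the phase by a Berry connection. Consider a small loop $V_*+\epsilon v(s)$, and reach it by going first through constant potentials to $V_*$ and then along a straight line. The first stage contributes nothing to Eq. (16). On the second, $S_\lambda=(1+\epsilon\lambda\phi+O(\epsilon^2))S_*$ with $\phi(s)$ anti-Hermitian. To order $\epsilon^2$, the right side of Eq. (19) is the real number $\lambda\epsilon^2\,\mathrm{Tr}(P\phi Q\phi P)$. The exponent in Eq. (17) vanishes to this order, since $\oint\mathrm{tr}\,\phi\phi'\,ds=0$. Thus
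$$\arg\mathcal Z=\iint F+O(\epsilon^3).$$
If the phase were $\oint\mathcal A$ for a smooth one-form $\mathcal A$ near $V_*$, we would have $F=d\mathcal A$. This is impossible where $dF\ne0$. At $V=0$ we have $dS=-2\pi i\,\kappa\,dV\kappa$, so $dF\neq0$ on the space of Hermitian potentials as soon as $\rho$ has rank two or more.

We turn to Dirac fermions, for which the result takes a closed form. Take $N$ chiral channels of unit speed and $Ju=\varphi u$. The form factor $\varphi\geq0$ is smooth, even, compactly supported and of integral one. A wire has $N=2$ and
$$V=\begin{pmatrix}a_0+a_1&M\\ \bar M&a_0-a_1\end{pmatrix},$$
with arbitrary time-dependent forward amplitudes $a_0,a_1$ and complex backscattering amplitude $M$. The Green's function is a multiple of the identity,
$$G=g(\omega)=-\frac i2\,\mathrm{sgn}\,\omega\int e^{-|\omega r|}(\varphi*\varphi)(r)\,dr .$$
Conditions (A) and (B) hold for every Hermitian loop, and $S=(1-iV/2)(1+iV/2)^{-1}$. Shrinking $\varphi$ by a factor $\ell$ replaces $h$ by $\ell h$. Equation (16) is therefore also the exact continuum limit at fixed temperature.

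Choose $V_\lambda=2\tan[\lambda\arctan(V/2)]$, so that $S_\lambda=e^{\lambda Y}$ with $Y=-2i\arctan(V/2)$. Since $\dot V_\lambda$ commutes with $\Gamma$, the flux in Eq. (16) vanishes. The exponent in Eq. (17) is proportional to $\oint\mathrm{tr}\,YY'ds=0$, and $W_1=e^{T(Y)}$. Hence, for any form factor,

$$
\mathcal Z=\det\big[e^{-T(Y)}\,T(e^Y)\big]. \tag{22}
$$

This is the non-Abelian counterpart of the action of Ref. [1]. At weak coupling,

$$
\begin{aligned}
\ln\mathcal Z&=\tfrac12\mathrm{Tr}(PYQYP)+\tfrac16\mathrm{Tr}\big(PY(Q-P)YQYP\big)+O(Y^4)\\
&=\tfrac12\sum_{p>0}p\;\mathrm{tr}\,Y_pY_{-p}+\tfrac16\sum_{p+q>0}(|p|-|q|)\;\mathrm{tr}\,Y_pY_qY_{-p-q}+O(Y^4).
\end{aligned} \tag{23}
$$

The quadratic term is the usual Ohmic one. The cubic term is imaginary and nonlocal, and it vanishes for commuting scattering.

Finally, let $V=m\,\mathbf n(s)\cdot\boldsymbol\sigma$ with a unit vector $\mathbf n$ and constant $m$, and put $\psi=2\arctan(m/2)$. This describes a classical spin moving along an arbitrary path, and it includes backscattering of fixed modulus. The operator $T(\mathbf n\cdot\boldsymbol\sigma)$ is self-adjoint, and its square is the identity minus a trace class operator. In terms of its eigenvalues $\nu_j\in(-1,1)$, which do not depend on the coupling,

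$$
\mathcal Z=\prod_j(\cos\psi-i\nu_j\sin\psi)\,e^{i\psi\nu_j}. \tag{24}
$$

For pure backscattering the $\nu_j$ occur in opposite pairs. The product is then real and of the type known from Coulomb blockade [16].

Uniform precession gives an independent check of Eq. (16) at all couplings. Let $\mathbf n=(\sin\vartheta\cos ks,\sin\vartheta\sin ks,\cos\vartheta)$ with $k\geq1$. The mode $(\uparrow,n)$ then couples only to $(\downarrow,n+k)$. The projection $P$ leaves $k$ modes unpaired, each with $\nu=-\cos\vartheta$, so Eq. (24) predicts

$$
\mathcal Z=\Big[(\cos\psi+i\cos\vartheta\sin\psi)\,e^{-i\psi\cos\vartheta}\Big]^k. \tag{25}
$$

On the other hand, Eq. (4) can be evaluated directly in $2\times2$ blocks. With $g_n=g(\omega_n)$,

$$
\mathcal Z_\beta=\prod_n\frac{1+m\cos\vartheta\,(g_n-g_{n+k})-m^2g_ng_{n+k}}{1-m^2g_n^2}. \tag{26}
$$

Each of the $k$ factors with $n<0<n+k$ tends to $\cos\psi+i\cos\vartheta\sin\psi$. The product of the others tends to
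$$\exp\Big(-k\int d\omega\,\frac{(m\cos\vartheta+m^2g)\,\partial_\omega g}{1-m^2g^2}\Big)=e^{-ik\psi\cos\vartheta},$$
in agreement with Eq. (25). As $m\to\infty$ the result becomes $e^{i\pi k(1-\cos\vartheta)}$, the Berry phase factor of a bound spin $\frac12$. At $\vartheta=\pi/2$ and $m=2$ the impurity is a perfect reflector with a winding phase, and $\dim\ker T(S)=k$. Each of the $k$ central factors in Eq. (26) is then asymptotic to a nonzero multiple of $h$, so Eq. (18) is sharp.

In summary, we have obtained the effective action of a local impurity in a free Fermi sea through order $\beta^0$, for smooth paths and at any coupling strength. It consists of the frozen free energy, the flux of the Berry curvature, and a universal functional of the Fermi-level scattering matrix. With one channel the universal part is the action of Ref. [1]. With two or more channels the Berry curvature is in general not closed, and the universal part supplies a nonlocal phase that makes the total independent of the spanning surface. Interactions between the fermions are not covered by this analysis.
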